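# A short proof of the Nakamaye–Birkar theorem on augmented base loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkar proved that the augmented base locus of a nef $\mathbb R$-Cartier divisor on a projective scheme over any field equals its exceptional locus. We give a short proof that needs no Fujita or Kodaira-type vanishing, no Frobenius, no estimates on the growth of cohomology, and no lifting of sections from subschemes. We take an ideal sheaf that is maximal among those with a suitable nef twist, and blow it up.

## 1. Introduction

### The theorem

Let $X$ be a projective scheme over a field $k$. It may be reducible or non-reduced. We write line bundles additively, and we restrict and pull back $\mathbb R$-Cartier divisors through their classes in $\operatorname{Pic}\otimes\mathbb R$. The fractional part of a real number $t$ is $\{t\}=t-\lfloor t\rfloor$.

We use the definitions of [Bir]. An $\mathbb R$-Cartier divisor is

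- *nef* if it has nonnegative degree on every integral curve;
- *ample* if it is $\mathbb R$-linearly equivalent to a positive combination of ample Cartier divisors;
- *big* if it is $\mathbb R$-linearly equivalent to $P+\sum d_jD_j$, where $P$ is ample, $d_j\ge0$, and the $D_j$ are effective Cartier divisors.

The *exceptional locus* $\mathbb E(L)$ of an $\mathbb R$-Cartier divisor $L$ is the union of the positive-dimensional integral closed subschemes $V\subseteq X$ such that $L|_V$ is not big.

The *stable base locus* of a Cartier divisor $M$ is the set $\mathbf B(M)=\bigcap_{l\ge1}\operatorname{Bs}|lM|$. Since $X$ is Noetherian, it equals $\operatorname{Bs}|lM|$ for some $l\geq 1$.

Fix an ample Cartier divisor $A$ and an expression $L\sim_{\mathbb R}\sum t_iA_i$, where the $A_i$ are very ample Cartier divisors and $t_i\in\mathbb R$. Put
$$\langle nL\rangle=\sum\lfloor nt_i\rfloor A_i,\qquad \mathbf B_+(L)=\bigcap_{n\ge1}\mathbf B(\langle nL\rangle-A).$$
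The set $\mathbf B_+(L)$ is the *augmented base locus*.

**Theorem.** *If $L$ is nef, then for all sufficiently large integers $n$,*
$$\mathbf B_+(L)=\mathbf B(\langle nL\rangle-A)=\operatorname{Bs}|\langle nL\rangle-A|=\mathbb E(L).$$

This is the main theorem of [Bir]: Theorem 1.3 of the December 2013 preprint, and Theorem 1.4 of the published version. The preprint states it for very ample $A$ and sufficiently divisible $n$. We do not assume that $\mathbf B_+(L)$ is independent of the choices made. For nef $L$, this follows from the theorem.

### Previous proofs

Nakamaye [Nak] proved $\mathbf B_+(L)=\mathbb E(L)$ for nef $\mathbb Q$-divisors on smooth varieties in characteristic zero, using Kawamata–Viehweg vanishing. Ein, Lazarsfeld, Mustaţă, Nakamaye and Popa [ELMNP] extended this to $\mathbb R$-divisors. Cacciola and Lopez [CL] treated log canonical pairs, and Collins and Tosatti [CT] proved an analogue on compact Kähler manifolds.

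Cascini, McKernan and Mustaţă [CMM], building on Keel [Kee], treated line bundles on projective schemes over algebraically closed fields of positive characteristic. They count sections on reduced schemes and lift sections using the Frobenius.

Birkar's proof is the simplest one I know of that covers the full statement. It has three stages:

1. Estimate the growth of $h^i(\mathcal F(\langle nL\rangle))$ for coherent sheaves $\mathcal F$, using dévissage and Fujita vanishing.
2. Use these estimates to find a section of $\langle nL\rangle-A$ that is nonzero on a component where $L$ is big.
3. Stabilize the annihilators of the powers of this section, lift sections from the zero scheme of a high power by Fujita vanishing, and apply Noetherian induction.

Stigant [Sti] and Ushiro [Ush] later obtained versions for line bundles over more general bases. Ushiro's proof, which allows any Noetherian base, follows the strategies of [CMM] and [Bir].

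### What is new

The contribution of this paper is the proof. Birkar's three stages are replaced by one maximality argument, Proposition 3, which compares degrees of line bundles on curves. It produces an ideal sheaf, cosupported in $\mathbb E(L)$, that has a suitable nef twist. The required sections then come from a single ample line bundle on the blow-up of this ideal.

The reason for the simplification is that global generation need not survive an extension of sheaves, whereas nefness always does. There is therefore no $H^1$ obstruction to remove. Nilpotents, reducibility and finite or imperfect fields need no separate treatment.

Several ingredients are classical. Testing nefness of a sheaf on curves is the Barton–Kleiman criterion, and stability under extensions is well known for vector bundles [Laz, §§6.1–6.2]. See [FM] and [LOY] for nef twisted coherent sheaves. Measuring the positivity of an ideal on its blow-up is the point of view of [CEL]. The descent through subvarieties on which $L$ is big is in the spirit of the Nakai criterion for real divisors [CP].

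## 2. Two textbook facts

Apart from basic properties of ample line bundles and of degrees on curves, we use only the following.

**(K) Nef plus ample is ample.** On a projective scheme over a field, the sum of a nef line bundle and an ample line bundle is ample.

This is due to Kleiman [Kle]; see also [Laz, Corollary 1.4.10]. It is usually stated over an algebraically closed field. The general case follows because nefness is preserved by base change to $\bar k$ and ampleness descends. The proofs in [CMM] and [Bir] also use (K).

**(B) Blow-ups.** Let $\mathcal I\subseteq\mathcal O_X$ be a coherent ideal with zero scheme $Z(\mathcal I)$, and let
$$\pi\colon Y=\operatorname{Proj}\bigoplus_{m\ge0}\mathcal I^m\longrightarrow X$$
be its blow-up. Then:

1. $\pi$ is projective and is an isomorphism over $X\setminus Z(\mathcal I)$, and $\mathcal O_Y(1)$ is a quotient of $\pi^*\mathcal I$.
2. For every line bundle $M$ on $X$, the line bundle $\mathcal O_Y(1)+\pi^*(M+cA)$ is ample for $c\gg0$.
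3. The natural map $\mathcal I^m\to\pi_*\mathcal O_Y(m)$ is an isomorphism for $m\gg0$.

See [Har, §II.7], [EGA, II, 4.6.13] and [EGA, III, 2.3.1], respectively.

## 3. Nef pairs

Let $\mathcal F$ be a coherent sheaf and $T$ an $\mathbb R$-Cartier divisor on $X$. We call the pair $(\mathcal F,T)$ **nef** if
$$\deg Q+\deg f^*T\ge0$$
whenever $f\colon C\to X$ is a $k$-morphism from an integral projective curve and $Q$ is a line bundle on $C$ admitting a nonzero map $f^*\mathcal F\to Q$. The image $f(C)$ is allowed to be a point.

Adding a nef divisor to $T$ clearly preserves this property.

**Lemma 1.**

(a) *Let $0\to\mathcal F'\to\mathcal F\to\mathcal F''\to0$ be exact. If $(\mathcal F',T)$ and $(\mathcal F'',T)$ are nef, then so is $(\mathcal F,T)$.*

(b) *Let $i\colon V\hookrightarrow X$ be an integral closed subscheme and $N$ a line bundle on $V$. If $N+T|_V$ is nef, then $(i_*N,T)$ is nef.*

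*Proof.* (a) The sequence $f^*\mathcal F'\to f^*\mathcal F\to f^*\mathcal F''\to0$ is exact. So a nonzero map $f^*\mathcal F\to Q$ either gives a nonzero map $f^*\mathcal F'\to Q$ or factors through a nonzero map $f^*\mathcal F''\to Q$. In both cases the required inequality holds.

(b) Let $f^*i_*N\to Q$ be nonzero. Since $Q$ is torsion-free, $f^*i_*N$ is not supported on a finite set, so $f(C)\subseteq V$. As $C$ is reduced, $f=i\circ g$ for a morphism $g\colon C\to V$, and $f^*i_*N=g^*N$. A nonzero map of line bundles $g^*N\to Q$ forces $\deg Q\ge\deg g^*N$. Hence
$$\deg Q+\deg f^*T\ge\deg g^*(N+T|_V)\ge0.\qquad\square$$

**Lemma 2.** *Let $\mathcal I$ be a coherent ideal and $M$ a Cartier divisor. If $(\mathcal I,M)$ is nef, then $\mathbf B(M+A)\subseteq Z(\mathcal I)$.*

*Proof.* Let $\pi\colon Y\to X$ be the blow-up of $\mathcal I$, and put $\xi=\mathcal O_Y(1)+\pi^*M$. For every integral curve $C\subseteq Y$, the line bundle $\mathcal O_Y(1)|_C$ is a quotient of $(\pi|_C)^*\mathcal I$. So the hypothesis shows that $\xi$ is nef.

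Choose an integer $c\ge1$ such that $\xi+c\pi^*A$ is ample. By (K),
$$c(\xi+\pi^*A)=(c-1)\xi+(\xi+c\pi^*A)$$
is ample. Hence for $m\gg0$ the line bundle $m(\xi+\pi^*A)$ is globally generated. By (B) and the projection formula, we also have, for $m\gg0$,
$$H^0\big(Y,m(\xi+\pi^*A)\big)=H^0\big(X,\mathcal I^m(m(M+A))\big)\subseteq H^0\big(X,m(M+A)\big).$$
Over $X\setminus Z(\mathcal I)$ the map $\pi$ is an isomorphism and $\mathcal I^m=\mathcal O_X$. These sections therefore generate $m(M+A)$ there. $\square$

## 4. The maximality argument

**Proposition 3.** *Let $L$ be a nef $\mathbb R$-Cartier divisor and $H$ any Cartier divisor on $X$. There is a coherent ideal $\mathcal I$ such that $(\mathcal I,nL-H)$ is nef for all $n\gg0$ and $Z(\mathcal I)\subseteq\mathbb E(L)$ as sets.*

*Proof.* Call a coherent sheaf $\mathcal F$ *good* if $(\mathcal F,nL-H)$ is nef for all $n\gg0$. The zero ideal is good. Since $X$ is Noetherian, there is an ideal $\mathcal I\subseteq\mathcal O_X$ that is maximal among good ideals. Put $Z=Z(\mathcal I)$.

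Suppose that some irreducible component $V$ of $Z$, with its reduced structure, is not contained in $\mathbb E(L)$. We will find a nonzero good subsheaf of $\mathcal O_Z$ and use it to enlarge $\mathcal I$.

*Step 1: $\mathcal O_Z$ contains a line bundle on $V$.* Let $\eta$ be the generic point of $V$, and let $\mathcal S\subseteq\mathcal O_Z$ be the annihilator of the ideal of $V$. Then $\mathcal S$ is a coherent $\mathcal O_V$-module. Its stalk $\mathcal S_\eta$ is the socle of the Artinian local ring $\mathcal O_{Z,\eta}$, so it is nonzero.

For $c\gg0$ the sheaf $\mathcal S(cA)$ is globally generated, so it has a section that is nonzero at $\eta$. As $V$ is integral, this section defines an injection
$$G:=\mathcal O_V(-cA)\hookrightarrow\mathcal S\subseteq\mathcal O_Z.$$

*Step 2: $G$ contains a good line bundle.* Since $V\not\subseteq\mathbb E(L)$, either $L|_V$ is big, or $V$ is a point and $L|_V$ is trivially ample. In both cases
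$$L|_V\sim_{\mathbb R}P+\sum_{j=1}^s d_jD_j,$$
with $P$ ample, $d_j\ge0$, and $D_j$ effective Cartier divisors on $V$.

Choose $e>0$ such that $eP+G-H|_V$ and all the $eP+D_j$ are nef. Fix an integer $b\ge(s+1)e$, and set
$$N=G\Big(-\sum_j\lfloor bd_j\rfloor D_j\Big)\subseteq G.$$
Then
$$N+(bL-H)|_V\sim_{\mathbb R}(eP+G-H|_V)+\sum_j\{bd_j\}(eP+D_j)+\Big(b-e-e\sum_j\{bd_j\}\Big)P,$$
and every term on the right is nef. Since $L$ is nef, $N+(nL-H)|_V$ is nef for all $n\ge b$. By Lemma 1(b), $N$ is good as a sheaf on $X$.

*Step 3: enlarge the ideal.* Let $\mathcal I'\subseteq\mathcal O_X$ be the preimage of $N\subseteq\mathcal O_X/\mathcal I$. There is an exact sequence
$$0\to\mathcal I\to\mathcal I'\to N\to0.$$
By Lemma 1(a), $\mathcal I'$ is good. Since $N\ne0$, this contradicts the maximality of $\mathcal I$. $\square$

## 5. Proof of the theorem

We first check the easy inclusions, which hold for every $n\ge1$:
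$$\mathbb E(L)\subseteq\mathbf B_+(L)\subseteq\mathbf B(\langle nL\rangle-A)\subseteq\operatorname{Bs}|\langle nL\rangle-A|.\tag{1}$$
The last two hold by definition. For the first, let $V$ be an integral closed subscheme not contained in $\mathbf B_+(L)$. For some $l,m\ge1$, a section of $l(\langle mL\rangle-A)$ has nonzero restriction to $V$. This restriction defines an effective Cartier divisor $D$ on $V$, and
$$mL|_V\sim_{\mathbb R}\Big(A+\sum\{mt_i\}A_i\Big)\Big|_V+\frac1lD.$$
So $L|_V$ is big, which proves (1).

Now apply Proposition 3 with $H=2A+\sum A_i$. Let $\mathcal I$ be the resulting ideal, and fix an integer $a\ge1$ such that $(\mathcal I,aL-H)$ is nef. The difference
$$(\langle aL\rangle-2A)-(aL-H)\sim_{\mathbb R}\sum(1-\{at_i\})A_i$$
is nef, so $(\mathcal I,\langle aL\rangle-2A)$ is nef. Lemma 2 gives
$$\mathbf B(\langle aL\rangle-A)\subseteq Z(\mathcal I)\subseteq\mathbb E(L).\tag{2}$$
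Together with (1), this already proves $\mathbf B_+(L)=\mathbb E(L)$.

It remains to pass from $a$ to all large $n$. Choose $l\geq1$ with
$$\operatorname{Bs}|l(\langle aL\rangle-A)|=\mathbf B(\langle aL\rangle-A),$$
and write $n=qla+r$ with $0\le r<la$. Since $\lfloor nt_i\rfloor\ge ql\lfloor at_i\rfloor+\lfloor rt_i\rfloor$, there are integers $e_i\ge0$ such that
$$\langle nL\rangle-A=ql\big(\langle aL\rangle-A\big)+\big(\langle rL\rangle+(ql-1)A\big)+\sum e_iA_i.$$
The last summand is globally generated. So is the middle one for $n\gg0$, because $r$ takes only finitely many values. Hence, for $n\gg0$,
$$\operatorname{Bs}|\langle nL\rangle-A|\subseteq\operatorname{Bs}|l(\langle aL\rangle-A)|\subseteq\mathbb E(L)$$
by (2). All the inclusions in (1) are then equalities. $\blacksquare$

## 6. Two complements

The proof above does not depend on this section.

**The other definition of $\mathbf B_+$.** One often defines $\mathbf B_+(L)$ as $\bigcap_P\mathbf B(L-P)$, where $P$ runs over the ample $\mathbb R$-Cartier divisors such that $L-P$ is $\mathbb Q$-Cartier. The theorem holds with this definition too. The argument for (1) shows that this intersection contains $\mathbb E(L)$. The reverse inclusion follows from (2), by taking $P=L-\frac1a(\langle aL\rangle-A)$.

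**The semi-ampleness criterion.** Birkar deduces from his construction the following extension of a theorem of Keel: *if $L$ is nef and $\mathbb Q$-Cartier, there is a closed subscheme $W$ with support $\mathbb E(L)$ such that $L$ is semi-ample if and only if $L|_W$ is.* Our ideal also yields this. Here, and only here, we use Fujita vanishing.

We may assume that $L$ is Cartier. Take $\mathcal I$ and $a$ as in Section 5. By (1) and (2), $Z(\mathcal I)$ has support $\mathbb E(L)$. The pair $(\mathcal I,aL-A)$ is nef. So Lemma 2 and its proof show that $\mathbf B(L)\subseteq Z(\mathcal I)$ and that $\Lambda=\mathcal O_Y(1)+a\pi^*L$ is ample on the blow-up $Y$.

By Fujita's theorem [Fuj], for $r\gg0$ we have $H^1(Y,r\Lambda+N)=0$ for every nef line bundle $N$ on $Y$. Fix such an $r$ with $\pi_*\mathcal O_Y(r)=\mathcal I^r$, and put $W=Z(\mathcal I^r)$. For $m\ge ra$, the Leray spectral sequence gives
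$$H^1(X,\mathcal I^r(mL))\hookrightarrow H^1\big(Y,r\Lambda+(m-ra)\pi^*L\big)=0.$$
Every section of $mL|_W$ therefore extends to $X$. Hence $\mathbf B(L)=\mathbf B(L|_W)$, which proves the criterion.
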